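# Singular Values of the Boundary Green's Function for Exterior Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_E$ be the restriction of $(-\Delta-E)^{-1}$ to a compact set $\Gamma\subset\mathbf R^d$. We bound the singular values of $T_E=A_{-1}^{-1/2}A_EA_{-1}^{-1/2}-1$ by covering numbers of $\Gamma$, with no regularity assumption. In the plane, this removes the logarithm from the structure theorem of Eckmann and Pillet and extends it, with an absolute constant, to all curves of finite length. We find the worst-case order of every singular value at every energy $E\ge1$, both for curves of bounded length and for Lipschitz curves. We also show that the estimate which those authors conjectured as the way to remove the logarithm is false, even for a $\mathcal C^\infty$ domain.

## 1. Introduction

Let $\Gamma$ be a compact subset of $\mathbf R^d$, $d\ge2$, carrying a Dirichlet condition. When $\Gamma$ bounds a planar domain, Eckmann and Pillet [EP] showed that one operator on $\Gamma$ links the interior eigenvalues to the exterior scattering phase. This paper determines how large the singular values of that operator can be.

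Put $\mathcal E=\mathbf C\setminus[0,\infty)$, $G_E=(-\Delta-E)^{-1}$ and $k=|E|^{1/2}$. We write $(\cdot,\cdot)$ for the $L^2$ duality.

**Definition.** Let $\mathcal H$ be the space of distributions in $H^{-1}(\mathbf R^d)$ supported in $\Gamma$, with scalar product $(f,g)_{\mathcal H}=(f,G_{-1}g)$. For $E\in\mathcal E$, define $T_E$ by
$$(f,T_Eg)_{\mathcal H}=(f,(G_E-G_{-1})g).$$
For $E>0$, $T_E$ means $T_{E+i0}$. This limit exists in norm, since the cut-off resolvent has boundary values as a map from $H^{-1}$ to $H^1$.

The space $\mathcal H$ is the one used for fractal obstacles in [CC]. If $\Gamma$ is a Lipschitz boundary and $A_E$ is the operator on $L^2(\Gamma)$ with kernel $G_E(x-y)$, then $\mathcal H$ is the completion of $L^2(\Gamma)$ in the norm $\|A_{-1}^{1/2}f\|$. Thus $T_E$ is unitarily equivalent to $A_{-1}^{-1/2}A_EA_{-1}^{-1/2}-1$.

**Definition.** A *curve* is a compact connected subset of $\mathbf R^2$ whose length $L$ (one-dimensional Hausdorff measure) is positive and finite. A *standard domain* is, in this paper, the interior of a piecewise $\mathcal C^2$ Jordan curve without cusps.

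Let $s_n(T)$ denote the singular values of $T$ in decreasing order, and let $\langle T\rangle_p=\sup_n n^{1/p}s_n(T)$. Let $\Theta$ be the total scattering phase and $N$ the interior Dirichlet counting function. The result to be improved is the following.

**Theorem 1.1** [EP]. *For each standard domain $\Omega$, at large energies,*
$$\langle T_E\rangle_{2/3}\le C_\Omega|E|^{3/4}\log|E|,\qquad 0\le\Theta(E)-\pi N(E)\le C_\Omega E^{1/2}\log E .$$

For $\mathcal C^\infty$ boundaries, the order $E^{1/2}$ in the second bound follows from the sharp Weyl laws for the phase (see [M] in odd dimensions and [Ch]) and for the eigenvalues [Se], with a constant depending on the shape. Later work on $A_E$ at high energy has mainly concerned operator norms; see [HT], and [CS] for general compact obstacles. Schatten bounds for potentials are proved in [FS]. I know of no improvement of the first bound.

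Our Structure Theorem II applies to every compact set in every dimension. For a curve it gives, with an absolute constant,
$$\langle T_E\rangle_p\le C(1+kL)^{1/p},\qquad \tfrac12\le p\le1,\quad k\ge1.\tag{1.1}$$
The case $p=2/3$ is the first bound of Theorem 1.1 without its logarithm. The power of $k$ is optimal for every curve, and the range of $p$ cannot be enlarged at either end. Uniform bounds on the $\zeta$-function and on $\Theta-\pi N$ follow (Theorem 3.1).

We also determine the extremal size of each singular value (Theorem 4.1). For all $n\ge1$ and $E=k^2\ge1$,
$$\sup_{\text{bounded length}}s_n(T_E)\asymp\min\Big\{\frac{k^2}{n^2},\ \frac kn,\ \frac{k^{2/3}}{n^{1/3}}\Big\},\tag{1.2}$$
$$\sup_{\text{uniformly Lipschitz}}s_n(T_E)\asymp\min\Big\{\frac{k^2}{n^2},\ \frac kn,\ \Big(\frac{k\log 2n}{n}\Big)^{1/2}\Big\}.\tag{1.3}$$

The closing remark of [EP] proposes to remove the logarithm through a weak Hilbert–Schmidt estimate. Theorem 4.2 disproves that estimate. Our proof uses the weak *trace* class instead. The reason it works is that, near the energy shell, the resolvent is built from triangular truncations of trace class operators.

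## 2. Structure Theorems

**Notation.** The positive constants $c,C$ may vary from line to line. Unless stated otherwise they depend only on $d$. Schatten norms are written $\|\cdot\|_p$, and $\nu(s,T)=\#\{n:s_n(T)>s\}$. If $\Pi$ is an orthogonal projection of corank $j$, then
$$\nu(s+t,T+T')\le\nu(s,T)+\nu(t,T'),\qquad \nu(s,T)\le2j+\nu(s,\Pi T\Pi).\tag{2.1}$$
Let $\mathcal N_\Gamma(r)$ be the least number of closed balls of radius $r$ covering $\Gamma$. It satisfies $\mathcal N_\Gamma(r/2)\le C\mathcal N_\Gamma(r)$.

We assume $k\ge1$ and work in *wavelength units*. Put
$$K=k\Gamma,\qquad z=E/|E|,\qquad \mu=1/k,\qquad \mathcal N(r)=\mathcal N_\Gamma(r/k).$$
After dilation, $\mathcal H$ consists of distributions on $K$, with
$$\|f\|^2=(f,G_{-\mu^2}f)\ge\|f\|^2_{H^{-1}},$$
and $T=T_E$ has the form $(f,(G_z-G_{-\mu^2})g)$. We set
$$q_\ell(f)=(f,G_{-\mu^2}G_{-1}^{\,\ell}f)\le\|f\|^2,\qquad W(x)=(1+\operatorname{dist}(x,K))^{-d-1}.$$
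If the unit balls centered at points $x_j$ cover $K$, then $W(x)\le C\sum_j(1+|x-x_j|)^{-d-1}$. Hence $\int W\le C\mathcal N(1)$.

Fix a smooth radial $\psi$ with $0\le\psi\le1$, equal to $1$ for $|\xi|\le2$ and to $0$ for $|\xi|\ge3$. Let
$$b(\xi)=\frac{1-\psi(\xi)^2}{\xi^2-z}-\frac1{\xi^2+\mu^2}.\tag{2.2}$$

**Structure Theorem I.** *Let $\Gamma\subset\mathbf R^d$ be compact and non-empty, and let $E\in\mathcal E$, $k\ge1$. Then*
$$T=X+Y,\qquad X=J^*W^{1/2}G_zW^{1/2}J,\qquad (f,Yg)_{\mathcal H}=(f,b(-i\nabla)g),$$
*where $J:\mathcal H\to L^2(\mathbf R^d)$, and*
$$\|J\|\le C,\qquad\langle X\rangle_1\le C\mathcal N(1),\qquad|(f,Yg)_{\mathcal H}|^2\le Cq_1(f)q_1(g).\tag{2.3}$$
*For $\ell\in\{1,2\}$ and $0<r\le1$ there is an orthogonal projection $\Pi$, independent of $z$ and of corank at most $C\mathcal N(r)$, such that*
$$\langle\Pi X\Pi\rangle_1\le Cr^{2\ell}\mathcal N(1),\qquad q_\ell(\Pi f)\le Cr^{2\ell}\|f\|^2.\tag{2.4}$$

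We postpone the proof to Sect. 5. The bounds on $X$ and $Y$, and those below, pass to $E+i0$ by norm continuity.

**Structure Theorem II.** *Let $E\in\mathcal E$ or $E>0$, with $k\ge1$.*

*(i) For every compact $\Gamma\subset\mathbf R^d$,*
$$\nu(s,T_E)\le\begin{cases}C\,\mathcal N_\Gamma(1/k)/s,&s\ge1,\\ C\,\mathcal N_\Gamma(\sqrt s/k),&0<s\le1.\end{cases}$$

*(ii) For every curve, with $\tau=1+kL$,*
$$s_n(T_E)\le C\min\{\tau^2/n^2,\ \tau/n,\ \tau^{2/3}n^{-1/3}\}.$$

*(iii) Suppose in addition that $L\le L_0$, and that the part of $\Gamma$ in any disk of radius $r$ has length at most $L_0r$. Then*
$$s_n(T_E)\le C(L_0)\,(k\log(2n)/n)^{1/2}.$$

**Remarks.**

1) Part (ii) implies Eq. (1.1), because $\min(x,x^2)\le x^{1/p}$ for $\frac12\le p\le1$.

2) For a Lipschitz boundary in $\mathbf R^d$, part (i) gives $s_n\le C_\Gamma k^{d-1}/n$ for $n\le k^{d-1}$, and $s_n\le C_\Gamma k^2n^{-2/(d-1)}$ for larger $n$.

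**Proof.** (i) By Eq. (2.3), $\|Y\|\le C_1$ for some $C_1\ge1$. For $s\ge2C_1$ this gives $\nu(s,T)\le\nu(s/2,X)\le C\mathcal N(1)/s$.

For $s\le1$, take $\ell=1$ and $r=c\sqrt s$, with $c$ so small that $\|\Pi Y\Pi\|\le s/2$. Eqs. (2.1) and (2.4) give
$$\nu(s,T)\le C\mathcal N(r)+Cr^2\mathcal N(1)/s\le C\mathcal N(\sqrt s).$$
The range $1\le s\le2C_1$ follows by monotonicity.

(ii) Take a maximal $r$-separated subset of $\Gamma$. If it has more than one point, connectedness implies that each of the disjoint open disks of radius $r/2$ about these points contains length at least $r/2$. Therefore $\mathcal N_\Gamma(r)\le1+2L/r$. Part (i) now yields $\nu(s,T)\le C\tau\min(s^{-1},s^{-1/2})$, which gives the first two bounds.

For the third, we use the inequality of Frank and Sabin [FS, Theorem 12]. In $\mathbf R^2$, for $|z|=1$, it reads
$$\|W_1G_zW_2\|_3\le C\|W_1\|_{L^3}\|W_2\|_{L^3}.$$
Since $W\le1$, we get $\|X\|_3\le C\tau^{2/3}$, so $s_n(T)\le C\tau^{2/3}n^{-1/3}+C_1$. This suffices for $n\le\tau$. For $n>\tau$ the first bound is stronger.

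(iii) Here constants depend on $L_0$. By (ii) we may assume $R=k/n\ge1$. We first check that
$$\int_{B(x,t)}W\le C\min(t,k)\qquad\text{for all }x\text{ and }t>0.\tag{2.5}$$
The bound by $Ck$ and the case $t\le1$ are clear. For $t\ge1$, the separation argument in (ii) covers $K\cap B(x,2t)$ by $Ct$ unit disks. So the points of $B(x,t)$ within distance $t$ of $K$ contribute at most $Ct$. At the other points $W\le t^{-3}$.

The Hankel function obeys $|G_z(x)|\le C|x|^{-1/2}$ uniformly for $|z|=1$. Regard $W^{1/2}G_zW^{1/2}$ as the kernel $G_z(x-y)$ acting on $L^2(Wdx)$, and split it at $|x-y|=R$. By Eq. (2.5) and Schur's test, the near part has norm at most $CR^{1/2}$. The squared Hilbert–Schmidt norm of the far part is at most
$$C\iint_{|x-y|>R}\frac{W(x)W(y)}{|x-y|}\,dx\,dy\le Ck\log(2k/R).$$
Hence $s_n(T)\le C_1+CR^{1/2}+C(k\log(2n)/n)^{1/2}$, which proves (iii). ∎

## 3. The $\zeta$-function

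By the Structure Theorem II, $T_E$ is trace class for every curve. So $\zeta(E)=\det(1+T_E)$ is defined without any smoothness. For $\operatorname{Im}E>0$ we use the branch $\log\zeta=\operatorname{Tr}\log(1+T_E)$.

For a standard domain, the phase $\Theta$ is the continuous function with $\Theta(0)=0$ and $\det S_E=e^{-2i\Theta(E)}$, where $S_E$ is the S-matrix. Away from the interior eigenvalues one has [EP, Eq. (3.3)]
$$\Theta(E)-\pi N(E)=\operatorname{Im}\log\zeta(E+i0).\tag{3.1}$$

**Theorem 3.1.** *There is an absolute constant $C$ such that, for every curve and all $E$ with $|E|\ge1$ and $\operatorname{Im}E>0$,*
$$\log|\zeta(E)|\le C(1+kL),\qquad0\le\operatorname{Im}\log\zeta(E)\le C(1+kL).$$
*For every standard domain of perimeter $L$ and every $E>1$,*
$$0\le\Theta(E)-\pi N(E)\le C(1+L\sqrt E),$$
*and the multiplicity of $E$ as a Dirichlet eigenvalue is at most $C(1+L\sqrt E)$.*

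**Proof.** The passage from singular values to the phase is in the spirit of [So]. Since $\operatorname{Im}T_E>0$, the eigenvalues $t_j$ of $T_E$ lie in the upper half-plane. There
$$0\le\arg(1+t)\le\pi\min(1,|t|)\le\pi\log_2(1+|t|).$$
Weyl's inequality and the Structure Theorem II give
$$\sum_j\log(1+|t_j|)\le\sum_n\log(1+C\tau^2/n^2)\le C\tau .$$
This proves both bounds on $\zeta$. Eq. (3.1) gives the bound on $\Theta-\pi N$, which extends to the eigenvalues by one-sided limits. Since $\Theta$ is continuous, it also bounds the jumps of $N$. ∎

## 4. Optimality, and a conjecture of Eckmann and Pillet

In this section $d=2$ and $E=k^2\ge1$. Let $\mathcal L$ be the family of boundaries of the standard domains
$$\{0<x_1<1,\ -1<x_2<F(x_1)\},\qquad F\in\mathcal C^\infty,\quad F(0)=0,\quad0\le F'\le4 .$$
All of them satisfy the hypothesis of part (iii) of the Structure Theorem II with the same $L_0$.

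**Theorem 4.1.** *Eq. (1.2) holds with the supremum taken over all curves of length at most $2\pi$. Eq. (1.3) holds with the supremum taken over $\mathcal L$. The implied constants are absolute.*

In particular, $\sup_{\mathcal L}\langle T_E\rangle_p\asymp k^{1/p}(\log2k)^{1-1/p}$ for $1\le p\le2$, and Eq. (1.1) fails for every $p>1$.

We next recall the conjecture. For a boundary of length $2\pi$, let $\Lambda=(1-\partial_s^2)^{1/2}$, and let $R_E$ have the kernel $G_E(x-y)+\frac1{2\pi}\log(k|x-y|)$. In [EP, Sect. 5], $\Lambda R_E\Lambda$ is written, up to unitary factors, as $M_1+M_2$, with
$$\|M_1\|_2\le C_\Omega k^{3/2},\qquad\|M_2\|_2\le C_\Omega k^{3/2}(\log k)^{1/2}$$
for large $k$. The conjecture is that $\langle M_2\rangle_2\le C_\Omega k^{3/2}$. Equivalently, $\langle\Lambda R_E\Lambda\rangle_2\le C_\Omega k^{3/2}$. In fact the factor $(\log k)^{1/2}$ cannot be improved at all.

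**Theorem 4.2.** *For every positive function $\delta$ with $\delta(k)\to0$, there is a $\mathcal C^\infty$ Jordan curve of length $2\pi$ such that*
$$\limsup_{k\to\infty}\frac{\langle\Lambda R_E\Lambda\rangle_2}{\delta(k)\,k^{3/2}(\log k)^{1/2}}=\infty .$$

The proofs rest on three lemmas. The first treats the small singular values, and the other two the large ones.

**Lemma 4.3.** *For every curve $\Gamma$ and every $c_1>0$ there is a $c>0$ such that $s_n(T_E)\ge ck^2/n^2$ whenever $n\ge c_1k$.*

Thus, for every curve, $\langle T_E\rangle_p\asymp k^{1/p}$ for $\frac12\le p\le1$, while $\langle T_E\rangle_p=\infty$ for $p<\frac12$.

**Proof.** Here constants depend on $\Gamma$. Let $h\le h_0$, with $h_0$ small. Since $K$ is connected, it contains at least $ck/h$ points $x_j$ at mutual distances at least $10h$. For each $t\le4h$ it also contains a point $y_j(t)$ at distance $t$ from $x_j$, which we choose measurably in $t$. Put
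$$f_j=h^{-1}\int_0^h\big(\delta_{y_j(t)}-\delta_{y_j(t+3h)}\big)\,dt .$$
This measure has total mass zero, and its variation in any disk of radius $t$ is at most $Ct/h$. After rescaling to $h=1$, its $H^{-1}$ norm is therefore bounded. A cut-off and the Poincaré inequality then give the scale-invariant bound
$$|(f_j,u)|\le C\|\nabla u\|_{L^2(B(x_j,5h))}.$$
These disks are disjoint. By duality, $f=\sum a_jf_j$ satisfies $\|f\|\le C|a|$, where $|a|$ is the $\ell^2$ norm.

Let $\beta$ be smooth, equal to $1$ on the unit disk and supported in the disk of radius $2$. The function $u=\sum a_j\beta((\cdot-x_j)/h)$ satisfies $(f,u)=|a|^2$ and $\|u\|_{H^2}\le C|a|/h$. Hence $\|f\|_{H^{-2}}\ge ch|a|\ge ch\|f\|$.

For $z=1$, Eq. (2.2) gives $b\ge(1+\xi^2)^{-2}$ on $|\xi|\ge3$, and $b\ge-(\xi^2+\mu^2)^{-1}$ elsewhere. Therefore
$$(f,Yf)_{\mathcal H}\ge\|f\|_{H^{-2}}^2-Cq_2(f).$$
Apply Eq. (2.4) with $\ell=2$ and $r$ a small multiple of $\sqrt h$. For $f$ in both the span of the $f_j$ and the range of $\Pi$, we obtain $(f,Yf)_{\mathcal H}\ge2c'h^2\|f\|^2$. We also obtain $\nu(c'h^2,\Pi X\Pi)\le Ck$.

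Thus $\operatorname{Re}(f,Tf)_{\mathcal H}\ge c'h^2\|f\|^2$ on a subspace of dimension at least $ck/h-Ck/\sqrt h\ge c''k/h$. Taking $h=\min(h_0,c''k/n)$ proves the lemma. ∎

For $\rho\ge1$, $\sigma\in I=[\frac13,\frac12]$ and $P\in\mathbf R^2$, define
$$\omega(\sigma)=\frac{(1,\sigma/\sqrt\rho)}{(1+\sigma^2/\rho)^{1/2}},\qquad e_P(\sigma)=e^{i\omega(\sigma)\cdot P}.$$
Writing $P=(\rho x,\sqrt\rho\,y)$, one computes
$$\partial_\sigma(\omega\cdot P)=(y-\sigma x)(1+\sigma^2/\rho)^{-3/2}.\tag{4.1}$$

**Lemma 4.4.** *Let $\mathcal P\subset\mathbf R^2$ be finite. Suppose that the squares $P+(0,\frac12)^2$, $P\in\mathcal P$, are disjoint and that their lower sides lie in $K$. Let $B$ be the Gram matrix of the $e_P$ in $L^2(I)$. Assume, for some $D,A\ge1$:*

*(a) there is a subspace of $L^2(I)$ of dimension at most $D$ on which each $e_P$ has a projection of squared norm at least $\frac18$;*

*(b) $\|B\|_2^2\le A|\mathcal P|^2/D$.*

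*Then*
$$s_n(\operatorname{Im}T_E)\ge\frac{c\,|\mathcal P|}{D\sqrt\rho}\qquad\text{for }n\le\frac D{256A}.$$
*If $\Gamma$ is a smooth Jordan curve, the same lower bound holds for $k^{-1}s_n(\Lambda\operatorname{Im}A_E\,\Lambda)$.*

**Proof.** The non-zero eigenvalues of $B$ are those of $\sum_P e_P(e_P,\cdot)$. By (a) and Ky Fan's principle,
$$\tfrac18|\mathcal P|\le\sum_{j\le D}s_j(B)\le\sqrt n\,\|B\|_2+Ds_n(B).$$
By (b), $s_n(B)\ge|\mathcal P|/(16D)$ in the stated range.

Fix a non-zero $v\ge0$ in $\mathcal C_0^\infty(0,\frac12)$. Let $f_P$ be the measure with density $v'$ on the lower side of the square at $P$, and let $f=\sum a_Pf_P$. Since $\int v'=0$, the trace and Poincaré inequalities on the squares give $\|f\|\le C|a|$.

The kernel of $\operatorname{Im}G_{1+i0}$ is $\frac14J_0(|x|)=\frac1{8\pi}\int_{S^1}e^{i\omega\cdot x}d\omega$. On the arc $\omega(I)$ we have $d\omega\ge c\rho^{-1/2}d\sigma$, and
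$$\Big|\int v'(t)e^{i\omega_1t}dt\Big|=\omega_1\Big|\int v(t)e^{i\omega_1t}dt\Big|\ge c.$$
Consequently
$$(f,\operatorname{Im}G_{1+i0}f)\ge c\rho^{-1/2}\Big\|\sum a_Pe_P\Big\|^2_{L^2(I)}.\tag{4.2}$$
The min-max principle gives the first claim.

In the original units, $f$ has density $\partial_sg$ with $\|g\|^2_{L^2(\Gamma)}\le C|a|^2/k$. Hence $\|\Lambda^{-1}f\|_{L^2(\Gamma)}^2\le C|a|^2/k$. The form of $\Lambda\operatorname{Im}A_E\,\Lambda$ at $\Lambda^{-1}f$ is the left side of Eq. (4.2), so the second claim follows in the same way. ∎

We now construct a staircase on whose steps the vectors $e_P$ are strongly correlated. The binary construction is a variant of those used for Besicovitch sets; compare [Ke].

Take integers $m\ge1$, $Q\ge2^m$ and $\rho\ge1$, and put $H=2^mQ$. For each integer $0\le l<H$, write
$$l=l_0+Q\sum_{j=0}^{m-1}\varepsilon_j2^j,\qquad 0\le l_0<Q,\quad\varepsilon_j\in\{0,1\},$$
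and set
$$x_l=l_0+Q\sum_{j=0}^{m-1}\varepsilon_j2^j\Big(2+\frac jm\Big).$$
Indices with the same digits $\varepsilon_j$ form a *block*. The difference $x_{l+1}-x_l$ equals $1$ inside a block and is at least $Q+1$ between blocks. Also $x_l\le3l$.

Fix a smooth $\eta$ with $\eta=0$ on $(-\infty,\frac12]$, $\eta=1$ on $[1,\infty)$ and $0\le\eta'\le4$. Put $\varphi(x)=\sum_l\eta(x-x_l)$. Then $\varphi=l$ on $[x_l,x_l+\frac12]$, and $\varphi'$ is supported in $[0,3H]$. Moreover $0\le\varphi'\le4$, and $|\varphi^{(j)}|\le C_j$ for $j\ge1$, uniformly in $m$ and $Q$.

**Lemma 4.5.** *There are absolute constants $c,c_0>0$ with the following property. If $K$ contains a translate of the graph of $\sqrt\rho\,\varphi(\cdot/\rho)$ over $[0,3\rho H]$, then*
$$s_n(\operatorname{Im}T_E)\ge c\,m\sqrt\rho\qquad\text{for }n\le c_0H/m .$$
*For a smooth Jordan curve, the same bound holds for $k^{-1}s_n(\Lambda\operatorname{Im}A_E\,\Lambda)$.*

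**Proof.** We may ignore the translation. We apply Lemma 4.4, with $D=5H/m$, to the $\rho H$ points $P=(\rho x,\sqrt\rho\,y)$ given by
$$x=x_l+\frac q{2\rho},\qquad y=l,\qquad0\le q<\rho,\quad0\le l<H .$$

*Condition (a).* For $0\le i<m$, let $I_i$ be the part of $I$ where $2+i/m\le1/\sigma\le2+(i+1)/m$. Its length is at most $1/(4m)$. Cut it into at most $Q/m$ intervals of length at most $1/(2Q)$. Let $I'$ be one of these, and fix $\sigma_0\in I'$.

Once the digits $\varepsilon_j$ with $j>i$ are fixed, $x-y/\sigma_0$ stays in an interval of length at most
$$Q\sum_{j\le i}2^j\,\frac{i+1-j}m+2Q\le Q\Big(\frac{2^{i+2}}m+2\Big).$$
So $\mathcal P$ splits into at most $2^{m-1-i}(2^{i+2}/m+3)$ classes, on each of which $x-y/\sigma_0$ varies by at most $Q$. For $P,P'$ in one class and $\sigma\in I'$, the inequality $H\le Q^2$ gives
$$|(y-y')-\sigma(x-x')|\le\frac Q2+\frac{3H}{2Q}\le2Q .$$
By Eq. (4.1), the phase of $e_P\bar e_{P'}$ varies by at most $1$ on $I'$. The projection of $e_P$ on the line spanned by $1_{I'}e_{P'}$ therefore has squared norm at least $\cos^2(\frac12)|I'|\ge\frac34|I'|$.

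Take one vector $1_{I'}e_{P'}$ for each interval $I'$ and each of its classes. Different intervals give orthogonal vectors, and $\frac34|I|=\frac18$. So the span of these vectors has the property required in (a). Its dimension is at most
$$\frac Qm\sum_{i=0}^{m-1}\Big(\frac{2^{m+1}}m+3\cdot2^{m-1-i}\Big)\le\frac{5H}m .$$

*Condition (b).* In the integral defining $B_{PP'}$, substitute $du=(1+\sigma^2/\rho)^{-3/2}d\sigma$. The new amplitude is monotone and bounded. The new phase has the monotone derivative $\pm[(y-y')-\sigma(x-x')]$, and its second derivative has modulus at least $|x-x'|$. We apply van der Corput's lemma in two cases.

If $l\ne l'$ lie in the same block, the first derivative has modulus at least $|l-l'|/4$. Hence $|B_{PP'}|\le C/|l-l'|$.

If they lie in different blocks, the second derivative gives $|B_{PP'}|^2\le C/(Q+|l-l'|)$.

Summing, with the trivial bound for $l=l'$, we find
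$$\|B\|_2^2\le C\rho^2H\big(1+\log(1+H/Q)\big)\le C\rho^2Hm\le C|\mathcal P|^2/D.\qquad∎$$

**Proof of Theorem 4.1.** The upper bounds are in the Structure Theorem II. Let $c_1$ be a small absolute constant. For $n\ge c_1k$, the lower bounds follow from Lemma 4.3, applied to one fixed member of each family. So assume $n\le c_1k$. We shall use $s_n(T)\ge s_{2n}(\operatorname{Im}T)$.

*Eq. (1.3).* Let $A_0=\max(4,2/c_0)$, and assume $c_1\le1/(6A_0)$. Choose
$$m=\lfloor\min\{\log_4(4n),\,c_1k/n\}\rfloor,\qquad Q=\lceil A_0nm2^{-m}\rceil .$$
Then $m\ge1$, $Q\ge2^m$ and $A_0nm\le H\le2A_0nm\le k/3$. Take $\rho=\lfloor k/(3H)\rfloor$ and $F(t)=k^{-1}\sqrt\rho\,\varphi(kt/\rho)$. The resulting boundary belongs to $\mathcal L$, and $2n\le c_0H/m$. Lemma 4.5 gives
$$s_n(T_E)\ge cm\sqrt\rho\ge c(km/n)^{1/2}.$$
By the choice of $m$, this is the required bound.

*Eq. (1.2).* We use a comb filling a rectangle, as in Knapp's example. For integers $w,D\ge1$, put
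$$H=\lceil\max(D,\sqrt{wD})\rceil,\qquad\rho=(H/D)^2,\qquad\mathcal P=\{0,\dots,w-1\}\times\{0,\dots,H-1\}.$$
Every $P=(\rho x,\sqrt\rho\,y)\in\mathcal P$ has $0\le x,y\le D$. Divide $I$ into $D$ equal intervals. By Eq. (4.1), the phase of $e_P$ varies by less than $1$ on each. So the step functions satisfy (a).

The $e_P$ from one column of $\mathcal P$ are, up to a common unimodular factor, the exponentials $e^{ij\omega_2}$. Since $d\sigma\asymp\sqrt\rho\,d\omega_2$ and $0\le\omega_2\le1$, Bessel's inequality bounds the norm of their Gram matrix by $C\sqrt\rho$. Hence $\|B\|\le Cw\sqrt\rho=C|\mathcal P|/D$. Now (b) follows from $\|B\|_2^2\le\|B\|\operatorname{Tr}B$.

Let $D$ be a large fixed multiple of $n$. Lemma 4.4 gives $s_n(T_E)\ge cw$ as soon as $K$ contains the segments $[0,w]\times\{j\}$, $0\le j<H$. There is a comb-shaped simple polygon of length at most $CwH$ which contains them. Take
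$$w=\lfloor c_2\min\{k/D,\ k^{2/3}D^{-1/3}\}\rfloor .$$
If $c_2$ is small, the polygon has length at most $2\pi k$, so $L\le2\pi$. If $c_1$ is then small enough, $w\ge1$, and the bound follows. ∎

**Proof of Theorem 4.2.** The staircase can be flattened without weakening its effect on $\langle\cdot\rangle_2$. For each $i\ge1$, take $m=m_i$, to be chosen large, and set
$$Q=2^m,\qquad H=4^m,\qquad\rho=H^{2i},\qquad k_i=3\cdot2^i\rho H,$$
$$F_i(t)=k_i^{-1}\sqrt\rho\;\varphi\big(k_i(t-2^{-i})/\rho\big).$$
Then $F_i'$ is supported in $[2^{-i},2^{1-i}]$, and
$$|F_i|\le H^{-i},\qquad|F_i^{(j)}|\le C_jH^{-i}(3\cdot2^iH)^{j-1}\quad(j\ge1).$$
Choose $m_i$ so large that $\|F_i\|_{\mathcal C^i}\le2^{-i}$, $\delta(k_i)\le4^{-i}$ and $c_0H/m\ge1$. Then $F=\sum F_i$ is $\mathcal C^\infty$. Its graph over $[0,1]$ has length less than $2$, and we complete it to a smooth Jordan curve $\Gamma$ of length $2\pi$.

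On $[2^{-i},2^{1-i}]$, $F$ differs from $F_i$ by a constant. So Lemma 4.5 applies at $E=k_i^2$. The logarithmic kernel in $R_E$ is real and symmetric, so $\operatorname{Im}R_E=\operatorname{Im}A_E$. Therefore
$$\langle\Lambda R_E\Lambda\rangle_2^2\ \ge\ c\,\frac Hm\,k_i^2m^2\rho\ \ge\ c\,2^{-i}m\,k_i^3\ \ge\ c\,4^{-i}k_i^3\log k_i,$$
where the last step uses $\log k_i\le Cim$. At $k=k_i$, the quotient in the theorem is thus at least $c\,2^i$. ∎

## 5. Proof of the Structure Theorem I

Three ingredients are needed. The first is the weak type bound for triangular truncation, due to Matsaev and to Gohberg and Krein [GK, Chapter III]. We include the short argument.

**Lemma 5.1.** *Let $B$ be a trace class operator on $L^2(\mathbf R^d)$, and let $V$ have the kernel $1_{\{x_1>y_1\}}B(x,y)$. Then $\langle V\rangle_1\le C\|B\|_1$.*

**Proof.** Writing $B$ as a combination of four positive operators, we may assume $B\ge0$. Then $V=\frac12B+iR$ with $R$ selfadjoint, so $\|(1+tV)^{-1}\|\le1$ for $t>0$. Since $V$ is a Hilbert–Schmidt Volterra operator, $\det_2(1+tV)=1$. From $1+itR=1+tV-\frac t2B$ we obtain
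$$\prod_j\big(1+t^2s_j(R)^2\big)^{1/2}=|{\det}_2(1+itR)|=\big|\det\big(1-\tfrac t2(1+tV)^{-1}B\big)\big|\,e^{t\operatorname{Tr}B/2}\le e^{t\operatorname{Tr}B}.$$
Taking $t=1/s_n(R)$ gives $ns_n(R)\le2\operatorname{Tr}B/\log2$. Since also $ns_n(B)\le\operatorname{Tr}B$, the lemma follows. ∎

The second ingredient applies this to the resolvent. Write $\xi=(\xi_1,\xi')$, and let $G_z^\flat$ be the Fourier multiplier $1_{\{|\xi'|\le3\}}(\xi^2-z)^{-1}$.

**Lemma 5.2.** *For $z\in\mathcal E$ with $|z|=1$, one has $\langle W^{1/2}G_z^\flat W^{1/2}\rangle_1\le C\int W$.*

**Proof.** Let $\kappa=(z-|\xi'|^2)^{1/2}$, with $\operatorname{Im}\kappa>0$. Integration over $\xi_1$ gives the convolution kernel
$$G^\flat_z(x)=(2\pi)^{1-d}\int_{|\xi'|\le3}\frac i{2\kappa}\,e^{i\kappa|x_1|+i\xi'\cdot x'}\,d\xi' .$$
Since $|\kappa|^2\ge|1-|\xi'|^2|$, the integral of $1/|\kappa|$ over $|\xi'|\le3$ is bounded uniformly in $z$.

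For $t\ge0$ we have $e^{i\kappa t}=\int e^{i\lambda t}p_\kappa(\lambda)\,d\lambda$, where the Poisson kernel $p_\kappa$ is a probability density. So there are complex measures $\gamma_\pm$ on $\mathbf R^d$, of total variation at most $C$, such that
$$G_z^\flat(x)=\int e^{i\xi\cdot x}\,d\gamma_\pm(\xi)\qquad\text{for }\pm x_1>0 .$$
Let $B_\pm$ have the kernels
$$\int W(x)^{1/2}e^{i\xi\cdot(x-y)}W(y)^{1/2}\,d\gamma_\pm(\xi).$$
These are superpositions of rank one operators of trace norm $\int W$. Hence $\|B_\pm\|_1\le C\int W$.

The operator $W^{1/2}G_z^\flat W^{1/2}$ is the truncation of $B_+$ to $x_1>y_1$ plus the truncation of $B_-$ to $x_1<y_1$. Lemma 5.1 applies to both terms. ∎

The third ingredient is piecewise polynomial approximation, in the manner of Birman and Solomyak [BS]. Let $U=\{x:\operatorname{dist}(x,K)<2\sqrt d\}$.

**Lemma 5.3.** *For $f\in\mathcal H$ one has $|(f,u)|\le C\|f\|\,\|u\|_{H^1(U)}$. For $\ell\in\{1,2\}$ and $0<r\le1$ there is an orthogonal projection $\Pi$ on $\mathcal H$, of corank at most $C\mathcal N(r)$, such that for all $u\in H^{\ell+1}_{\rm loc}$,*
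$$|(\Pi f,u)|\le Cr^\ell\|f\|\,\|\nabla^{\ell+1}u\|_{L^2(U)}.$$

**Proof.** Take a partition of unity $\chi_a(x)=\chi(x/r-a)$, $a\in\mathbf Z^d$, with $\chi\in\mathcal C_0^\infty((-1,1)^d)$. Keep only those $a$ for which the cube $U_a=r(a+(-1,1)^d)$ meets $K$. There are at most $C\mathcal N(r)$ of them. Their cubes lie in $U$ and have bounded overlap, and $\sum\chi_a=1$ near $K$.

For the first claim, take $r=1$ and replace $u$ by $\sum\chi_au$.

For the second, let $\Pi$ project onto the elements of $\mathcal H$ which annihilate $\chi_ap$ for all retained $a$ and all polynomials $p$ of degree at most $\ell$. The Poincaré inequality provides such polynomials $p_a$ with
$$\|\nabla^j(u-p_a)\|_{L^2(U_a)}\le Cr^{\ell+1-j}\|\nabla^{\ell+1}u\|_{L^2(U_a)},\qquad j=0,1 .$$
Put $\tilde u=\sum\chi_a(u-p_a)$. Then $(\Pi f,u)=(\Pi f,\tilde u)$ and $\|\tilde u\|_{H^1}\le Cr^\ell\|\nabla^{\ell+1}u\|_{L^2(U)}$. ∎

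**Proof of the Structure Theorem I.** Put $\Psi=\psi(-i\nabla)$ and $J=W^{-1/2}\Psi$. The identity
$$G_z-G_{-\mu^2}=\Psi G_z\Psi+b(-i\nabla)$$
gives the decomposition $T=X+Y$, once $J$ is known to be bounded.

To bound $J$, let $g\in L^2$ have compact support. Then $(Jf,g)=(f,u)$ with $u=\Psi(W^{-1/2}g)$. For $x\in U$ and all $y$,
$$W(y)^{-1/2}\le C(1+|x-y|)^{(d+1)/2}.$$
The kernel of $\Psi$ is a Schwartz function. So on $U$, the derivatives of $u$ of order at most $3$ are bounded by $C(1+|\cdot|)^{-d-1}*|g|$. Young's inequality gives $\|u\|_{H^3(U)}\le C\|g\|_{L^2}$. By Lemma 5.3,
$$\|J\|\le C,\qquad\|J\Pi\|\le Cr^\ell .$$
Since $\Psi G_z\Psi=\Psi G^\flat_z\Psi$, we have $X=J^*W^{1/2}G_z^\flat W^{1/2}J$. Lemma 5.2 now yields the bounds on $X$ and $\Pi X\Pi$ in Eqs. (2.3) and (2.4).

We turn to $Y$. For $|\xi|\ge3$,
$$b(\xi)=\frac{z+\mu^2}{(\xi^2-z)(\xi^2+\mu^2)},$$
while $|b|\le\frac13+(\xi^2+\mu^2)^{-1}$ for $|\xi|\le3$. So $|b|\le C(\xi^2+\mu^2)^{-1}(1+\xi^2)^{-1}$ everywhere. The Cauchy–Schwarz inequality gives the last bound in Eq. (2.3).

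Finally, let $u=G_{-\mu^2}G_{-1}^{\,\ell}\Pi f$. Since $|\xi|^{2\ell+2}\le(\xi^2+\mu^2)(1+\xi^2)^\ell$, we have $\|\nabla^{\ell+1}u\|_{L^2}^2\le q_\ell(\Pi f)$. Lemma 5.3 gives
$$q_\ell(\Pi f)=(\Pi f,u)\le Cr^\ell\|f\|\,q_\ell(\Pi f)^{1/2},$$
which is the second bound in Eq. (2.4). ∎
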